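\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Gen}{\mathfrak{S}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\conn}{\mathbin{\#}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Short proofs of two theorems on strong L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Levine showed that a $3$-manifold with a strong Heegaard diagram of genus two is the branched double cover of an alternating link built from four rational tangles. We give a short proof of this classification. After one minimization, either the manifold is a connected sum of lens spaces, or the regions of the diagram are rectangles and four hexagons, from which the tangles can be read off. We also give a short proof, with a linear bound, of their finiteness theorem for the simultaneous trajectory number. The arguments are elementary.
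\end{abstract}

\maketitle

\section{Introduction} \label{sec: introduction}

This paper concerns \emph{strong L-spaces}, a class of $3$-manifolds whose Heegaard Floer homology can be computed by counting points in a Heegaard diagram. Our aim is to simplify the proofs of the two principal theorems of Greene and Levine \cite{GL} about them.

Let $H = (S,\alpha,\beta)$ be a genus-$g$ Heegaard diagram of a rational homology sphere $Y$, with $\alpha = \alpha_1 \cup \dots \cup \alpha_g$ transverse to $\beta = \beta_1 \cup \dots \cup \beta_g$. A \emph{generator} of $H$ is a subset of $\alpha \cap \beta$ that meets each of the $2g$ curves exactly once. The set $\Gen(H)$ of generators is a basis for the chain complex of Ozsv\'ath and Szab\'o \cite{OS1, OS2}, and
\[
\abs{\Gen(H)} \ge \rank \widehat{\operatorname{HF}}(Y) \ge \det(Y) := \abs{H_1(Y;\Z)}.
\]
The \emph{simultaneous trajectory number} $M(Y)$ is the least number of generators of a diagram of $Y$. Levine and Lewallen \cite{LL} singled out the extremal case.

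\begin{definition}
A diagram $H$ of a rational homology sphere $Y$ is \emph{strong} if $\abs{\Gen(H)} = \det(Y)$. If such a diagram exists, $Y$ is a \emph{strong L-space}.
\end{definition}

Write $\Sigma(L)$ for the branched double cover of a link $L \subset S^3$. Greene \cite{Greene} proved that $\Sigma(L)$ is a strong L-space when $L$ is alternating and non-split. Greene and Levine asked whether there are any others, and they proved two theorems suggesting that there are not. The first is a finiteness theorem \cite[Theorem 1.3]{GL}, which we establish in a quantitative form.

\begin{theorem} \label{t: finite}
Every rational homology sphere $Y$ has a Heegaard diagram with at most $3(M(Y)-1)$ intersection points. Hence, for each $d$, only finitely many rational homology spheres satisfy $M(Y) \le d$.
\end{theorem}

\begin{corollary}
For each $d$, only finitely many strong L-spaces satisfy $\det(Y) \le d$. \qed
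\end{corollary}

The second and harder theorem \cite[Theorem 1.6]{GL} is our main subject. For $a \in \Q \cup \{1/0\}$, let $R(a)$ be the rational tangle of slope $a$. Let $L(a_1,a_2,a_3,a_4)$ be the numerator closure of
\[
R(a_1) + R(a_2) + \bigl(R(a_3) * R(a_4)\bigr),
\]
where $+$ and $*$ denote the horizontal and vertical sums of tangles. The slopes $0$ and $1/0$ count as both positive and negative.

\begin{theorem} \label{t: genus2}
If $Y$ has a strong Heegaard diagram of genus two, then $Y \cong \Sigma(L(a_1,a_2,a_3,a_4))$ for slopes $a_i \in \Q \cup \{1/0\}$ with a common sign. This link is alternating.
\end{theorem}

We know of two earlier approaches to Theorem \ref{t: genus2}. Greene and Levine produce two separating curves that meet in four points \cite[Proposition 5.6]{GL}. They find these curves by cutting $S$ along $\alpha_1 \cup \beta_1$, listing four possibilities for the result, and tracing $\alpha_2$ and $\beta_2$ through each. They then identify the diagram by means of a normal form for pairs of multicurves in an annulus. Usui \cite[Section 4]{Usui2}, who obtained a similar classification, cuts $S$ along one family of curves and uses handleslides to arrange the other family as the edges of a tetrahedron. He then introduces auxiliary curves, sorts the resulting diagrams into types, derives surgery presentations, and reaches alternating links through Kirby calculus and the results of \cite{Usui1}.

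We take the pair of separating curves from the first approach, and the handleslide and the tetrahedron from the second. (The tetrahedron also occurs in Ochiai's list of genus-two Whitehead graphs \cite{Ochiai}; see \cite[Lemma 3.1]{Berge}.) The new step is to minimize the product
\[
\abs{\alpha_1 \cap \beta_2} \cdot \abs{\alpha_2 \cap \beta_1},
\]
which is symmetric in $\alpha$ and $\beta$. A minimizer is tetrahedral from both sides at once. Each of the two tetrahedra has an equator, and the equators cross once in each of the four faces, so they are the required curves. This removes the case analysis. A comparison of winding numbers then takes the place of the normal form, and no surgery presentation is needed.

Our proof of Theorem \ref{t: finite} keeps the strategy of \cite[Sections 3--4]{GL}: split off summands, destabilize, and count. It carries this out in a single induction on a directed graph, with no appeal to $1$-extendible diagrams or to theorems of matching theory. We do not revisit the other results of \cite{GL}, such as the list of strong L-spaces of determinant at most eight.

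Section \ref{sec: preliminaries} contains two lemmas. Sections \ref{sec: finiteness} and \ref{sec: genus2}, which are independent of each other, prove Theorems \ref{t: finite} and \ref{t: genus2}. Section \ref{sec: questions} poses two questions. Beyond basic topology, we assume only the facts about rational tangles stated in Section \ref{ss: tangles}.

\section{Preliminaries} \label{sec: preliminaries}

We allow the genus-$0$ diagram of $S^3$, and we count $S^3$ as a lens space. Given a diagram $H$ of $Y$, orient its curves and put
\[
m_{ij} = \alpha_i \cdot \beta_j, \qquad n_{ij} = \abs{\alpha_i \cap \beta_j}, \qquad N(H) = (n_{ij}).
\]
The matrix $(m_{ij})$ presents $H_1(Y;\Z)$, and $\abs{\Gen(H)}$ is the permanent $\per N(H)$.

\begin{lemma} \label{l: signs}
Let $H$ be a strong diagram of genus two with all $n_{ij} > 0$. Then for each $i$ and $j$ the points of $\alpha_i \cap \beta_j$ have a common sign, and $m_{11}m_{12}m_{21}m_{22} < 0$.
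\end{lemma}

\begin{proof}
These are the conditions for equality in
\[
\abs{m_{11}m_{22} - m_{12}m_{21}} \le \abs{m_{11}m_{22}} + \abs{m_{12}m_{21}} \le n_{11}n_{22} + n_{12}n_{21}. \qedhere
\]
\end{proof}

The next lemma is the part of \cite[Lemma 3.3]{GL} that we need. We prove it by exhibiting the sphere directly.

\begin{lemma} \label{l: sum}
Let $H$ be a genus-$g$ diagram of a rational homology sphere $Y$, and let $0<k<g$. Suppose that $n_{ij} = 0$ whenever $i \le k < j$. Then $Y \cong Y_1 \conn Y_2$, where $Y_1$ and $Y_2$ have diagrams $H_1$ and $H_2$ such that $N(H_1)$ and $N(H_2)$ are the diagonal blocks of $N(H)$ of sizes $k$ and $g-k$. In particular, $\abs{\Gen(H)} = \abs{\Gen(H_1)} \abs{\Gen(H_2)}$.
\end{lemma}

\begin{proof}
Let $U_\alpha$ and $U_\beta$ be the two handlebodies. Let $A \subset U_\alpha$ be a thin neighborhood of the disks bounded by $\alpha_1,\dots,\alpha_k$, and let $B \subset U_\beta$ be a thin neighborhood of the disks bounded by $\beta_{k+1},\dots,\beta_g$. Then $A \cap B = \emptyset$, and $Y$ is the union of
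\[
W_1 = \overline{U_\beta \smallsetminus B} \cup A \qquad \text{and} \qquad W_2 = \overline{U_\alpha \smallsetminus A} \cup B.
\]
Their common boundary is $S$ surgered along $g$ disjoint curves. These curves are independent in $H_1(S;\Q)$, because $H_1(Y;\Q)=0$ forces the $2g$ attaching curves to form a basis. The common boundary is therefore a sphere. Now $W_1$ is a handlebody with meridians $\beta_1,\dots,\beta_k$, together with $2$-handles attached along $\alpha_1,\dots,\alpha_k$. Capping it with a ball gives $Y_1$ and $H_1$. In the same way, $W_2$ gives $Y_2$ and $H_2$.
\end{proof}

\section{Finiteness} \label{sec: finiteness}

\begin{proof}[Proof of Theorem \ref{t: finite}]
Let $H$ be a diagram of $Y$ with genus $g$, with $n$ intersection points, and with $d$ generators; note that $d \ge \det(Y) \ge 1$. We show by induction on $g$ that some diagram of $Y$ has at most $3(d-1)$ intersection points. If $g \le 1$, then either $Y \cong S^3$ and the genus-$0$ diagram will do, or $n = d \ge 2$ and $H$ will do.

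Let $g \ge 2$. Fix a generator $\mathbf{x} = \{x_1,\dots,x_g\}$, and number the curves so that $x_i \in \alpha_i \cap \beta_i$. Let $G$ be the directed graph on $\{1,\dots,g\}$ with one edge $i \to j$ for each point of $\alpha_i \cap \beta_j$ not in $\mathbf{x}$. It has $n-g$ edges, and it may have loops.

Suppose first that $G$ is not strongly connected. Then the vertices reachable from some vertex form a proper subset, say $\{1,\dots,k\}$, and Lemma \ref{l: sum} applies. Put $d_i = \abs{\Gen(H_i)}$. The connected sum of the diagrams of $Y_1$ and $Y_2$ supplied by induction has at most $3(d_1-1) + 3(d_2-1) \le 3(d_1d_2-1) = 3(d-1)$ intersection points.

Suppose next that $G$ is strongly connected and that some vertex has only one outgoing edge. This edge is not a loop, so we may take it to be $1 \to 2$. Thus $\alpha_1$ meets $\beta$ in just two points, one on $\beta_1$ and one on $\beta_2$. Slide $\beta_2$ over $\beta_1$ along an arc of $\alpha_1$. The new curve misses $\alpha_1$ and meets every other $\alpha_i$ in $n_{i1}+n_{i2}$ points. Slide the other $\alpha$ curves over $\alpha_1$ until they miss $\beta_1$, which affects no other intersections, and destabilize. The effect on $N(H)$ is to delete the first row, $(1,1,0,\dots,0)$, and to replace the first two columns by their sum. Expansion along that row shows that the permanent is unchanged, so induction applies.

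Otherwise, $G$ is strongly connected and $n - g \ge 2g$. We claim that the embedded directed cycles span $H_1(G;\Z)$. Every edge lies on one of them, so their sum $c$ is positive on every edge. Any $1$-cycle becomes nonnegative after adding a multiple of $c$. A nonzero nonnegative $1$-cycle has a directed cycle in its support, and by repeated subtraction it is a sum of directed cycles. This proves the claim. Each directed cycle gives a new generator: for each vertex $i$ on the cycle, replace $x_i$ by the point corresponding to the edge of the cycle that leaves $i$. Different cycles give different generators, so
\begin{equation} \label{eq: count}
d - 1 \ge \rank H_1(G;\Z) = n - 2g + 1 > n/3,
\end{equation}
and $H$ itself will do. This completes the induction.

Finally, consider the diagrams that have a generator and at most $n$ intersection points. They have genus at most $n$. A regular neighborhood of $\alpha \cup \beta$ is determined by the signs of the intersection points and their order along the curves, and it can be completed to a closed surface of genus at most $n$ in only finitely many ways. So these diagrams are finite in number up to homeomorphism, and the second assertion follows.
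\end{proof}

The estimate $d \ge n-2g+2$ in \eqref{eq: count} is a known inequality for permanents; see Minc \cite{Minc} and \cite[Theorem 7.6.2]{LP}. The case $d=1$ of the theorem was treated by a graph-theoretic argument in \cite{LL}.

\section{The classification in genus two} \label{sec: genus2}

We first fix a model for the link $L(a_1,a_2,a_3,a_4)$ and its double cover. We then find that model inside a suitable strong diagram.

\subsection{Rational tangles} \label{ss: tangles}

We use the following standard facts; see \cite[Section 4]{Gordon} and \cite[Chapter 8]{Cromwell}. The ends $NW$, $SW$, $SE$, $NE$ of a tangle lie in counterclockwise order on the equator of a ball. The double cover of the boundary sphere branched at these points is a torus. The western and eastern arcs of the equator lift to parallel curves of a class $\mu$, and the northern and southern arcs lift to parallel curves of a class $\lambda$. Orient them so that $\mu \cdot \lambda = -1$ in the boundary orientation.
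\begin{enumerate}
\item[(R1)] The double cover of the ball branched along $R(p/q)$ is a solid torus with meridian $p\mu + q\lambda$.
\item[(R2)] Every oriented lens space is the branched double cover of the denominator closure of $R(a)$ for some rational $a>0$.
\item[(R3)] A link obtained from rational tangles of a common sign by horizontal and vertical sums and a closure is alternating.
\end{enumerate}
The opposite sign convention in (R1) negates every slope, which does not affect Theorem \ref{t: genus2}.

\subsection{A model for the branched cover} \label{ss: model}

We put the decomposition in the proof of \cite[Proposition 5.5]{GL} into coordinates. Regard $S^3$ as $(\bC \times \bR) \cup \{\infty\}$, with coordinate $z$ on $\bC$. Divide the unit ball into halves $B_1$ and $B_3$, on which $\operatorname{Re} z \ge 0$ and $\operatorname{Re} z \le 0$. Divide its exterior into halves $B_2$ and $B_4$, on which $\operatorname{Im} z \ge 0$ and $\operatorname{Im} z \le 0$. Choose points $z_1,\dots,z_6$ counterclockwise on the unit circle of $\bC$, with $z_1,z_2$ in the first quadrant, $z_3$ in the second, $z_4,z_5$ in the third, and $z_6$ in the fourth (Figure \ref{f: pictures}, left). Place $R(a_i)$ in $B_i$ with its ends as follows:
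\[
\begin{array}{c|cccc}
 & NW & SW & SE & NE \\ \hline
B_1 & 0 & z_6 & z_1 & z_2 \\
B_2 & z_2 & z_1 & \infty & z_3 \\
B_3 & z_3 & z_4 & z_5 & 0 \\
B_4 & z_4 & \infty & z_6 & z_5
\end{array}
\]
The union of the four tangles is $L = L(a_1,a_2,a_3,a_4)$, with projection sphere $\bC \cup \{\infty\}$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth, font=\small]
\begin{scope}
\draw (0,0) circle (1.4);
\draw (0,-1.4) -- (0,1.4);
\draw (1.4,0) -- (2.4,0);
\draw (-1.4,0) -- (-2.4,0);
\foreach \idx/\ang in {1/22, 2/60, 3/135, 4/202, 5/240, 6/315} {
  \fill (\ang:1.4) circle (1.6pt);
  \node at (\ang:1.72) {$z_{\idx}$};
}
\fill (0,0) circle (1.6pt);
\node at (0.17,-0.2) {$0$};
\node at (0.8,0) {$B_1$};
\node at (-0.8,0) {$B_3$};
\node at (0,2) {$B_2$};
\node at (0,-2) {$B_4$};
\end{scope}
\begin{scope}[xshift=6.2cm, yshift=-0.2cm]
\node[draw, circle, inner sep=1pt] (ap) at (0,1.3) {$\alpha_1^+$};
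\node[draw, circle, inner sep=1pt] (am) at (0,-1.3) {$\alpha_1^-$};
\node[draw, circle, inner sep=1pt] (bp) at (-1.9,0) {$\alpha_2^+$};
\node[draw, circle, inner sep=1pt] (bm) at (1.9,0) {$\alpha_2^-$};
\draw[->, thick] (ap) -- (bm);
\draw[->, thick] (bp) -- (am);
\draw[->, thick] (ap) -- (bp);
\draw[->, thick] (bm) -- (am);
\node at (1.2,0.78) {$\beta_1$};
\node at (-1.2,-0.78) {$\beta_1$};
\node at (-1.2,0.78) {$\beta_2$};
\node at (1.2,-0.78) {$\beta_2$};
\draw (ap) -- (am);
\draw (bp) .. controls (-2.2,3) and (2.2,3) .. (bm);
\draw[dashed] (0,0) ellipse (0.75 and 2);
\node at (0.6,-1.8) {$\delta$};
\end{scope}
\end{tikzpicture}
\caption{Left: the four balls, seen in the plane $\bC$. Right: the tetrahedron of Section \ref{ss: hexagons} and its equator $\delta$. Each solid line on the right stands for a family of parallel edges.}
\label{f: pictures}
\end{figure}

Let $S_0 \subset \Sigma(L)$ be the preimage of the unit sphere, oriented as the boundary of the preimage of the unit ball. It is the double cover of the sphere branched at $z_1,\dots,z_6$, so it does not depend on the slopes. The preimage of the hemisphere lying in $\partial B_i$ is a once-punctured torus $X_i \subset S_0$. By (R1), the preimage of $B_i$ is a solid torus. Its meridian can be isotoped into $X_i$, and every nonseparating curve in $X_i$ is the meridian for exactly one value of $a_i$.

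The disks $B_1 \cap B_3$ and $B_2 \cap B_4$ meet $L$ once each, so they lift to disks. Each side of $S_0$ is therefore a boundary connected sum of two of the solid tori. This proves:

\begin{lemma} \label{l: model}
Nonseparating curves $\alpha_1 \subset X_1$, $\beta_1 \subset X_2$, $\alpha_2 \subset X_3$, $\beta_2 \subset X_4$ form a Heegaard diagram of $\Sigma(L(a_1,a_2,a_3,a_4))$, where $a_i$ is the slope of the curve in $X_i$. \qed
\end{lemma}

To compute slopes, let $\gamma_k \subset S_0$ be the preimage of the arc of the unit circle from $z_k$ to $z_{k+1}$, with indices mod $6$. Consecutive curves $\gamma_k$ cross once, and the others are disjoint. Orient them so that
\[
\gamma_1 \cdot \gamma_6 = \gamma_1 \cdot \gamma_2 = \gamma_3 \cdot \gamma_4 = \gamma_5 \cdot \gamma_4 = 1.
\]
The orientation of $S_0$ is the boundary orientation over $B_1$ and $B_3$, and its opposite over $B_2$ and $B_4$. By the table, the pairs $(\mu,\lambda)$ for the four balls are therefore $(\gamma_1,-\gamma_6)$, $(\gamma_1,\gamma_2)$, $(\gamma_3,-\gamma_4)$, and $(\gamma_5,\gamma_4)$. If $a_1,a_2 \ne 1/0$ and $a_3,a_4 \ne 0$, then in $H_1(S_0;\Q)$ we have, up to nonzero scalars,
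\begin{equation} \label{eq: classes}
\begin{aligned}
\alpha_1 &\sim \gamma_6 - a_1\gamma_1, & \qquad \beta_1 &\sim \gamma_2 + a_2\gamma_1, \\
\alpha_2 &\sim \gamma_3 - a_3^{-1}\gamma_4, & \beta_2 &\sim \gamma_5 + a_4^{-1}\gamma_4.
\end{aligned}
\end{equation}
Put $s = \gamma_3 \cdot \gamma_2$ and $t = \gamma_6 \cdot \gamma_5$. In the symplectic basis $\gamma_1,\gamma_6,\gamma_3,\gamma_4$ we have $\gamma_2 = \gamma_6 + s\gamma_4$ and $\gamma_5 = \gamma_3 - t\gamma_1$, so $0 = \gamma_2 \cdot \gamma_5 = t-s$. Hence, up to rescaling its rows and columns,
\begin{equation} \label{eq: matrix}
(m_{ij}) = \begin{pmatrix} -(a_1+a_2) & s \\ s & a_3^{-1}+a_4^{-1} \end{pmatrix}.
\end{equation}

\subsection{Two separating curves}

The following variant of \cite[Proposition 5.6]{GL} is the heart of the proof.

\begin{proposition} \label{p: curves}
Suppose that $Y$ has a strong diagram of genus two and is not a connected sum of two lens spaces. Then $Y$ has such a diagram in which all $n_{ij}>0$ and $S$ contains simple closed curves $\delta$ and $\delta'$ with these properties.
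\begin{enumerate}
\item The curve $\delta$ cuts $S$ into once-punctured tori $T_1 \supset \alpha_1$ and $T_2 \supset \alpha_2$. The curve $\delta'$ cuts $S$ into once-punctured tori $T_1' \supset \beta_1$ and $T_2' \supset \beta_2$.
\item The two curves cross at four points, which cut them into four \emph{$\delta$-sides} and four \emph{$\delta'$-sides}. Each side is crossed by $\alpha \cup \beta$ at least once, and always in the same direction.
\item Put $P_{ij} = T_i \cap T_j'$. Then $P_{12}$ and $P_{21}$ are disks, while $P_{11}$ and $P_{22}$ are annuli with one $\delta$-side and one $\delta'$-side on each boundary circle.
\end{enumerate}
\end{proposition}

We deduce the theorem first, and prove the proposition in Section \ref{ss: hexagons}.

\begin{proof}[Proof of Theorem \ref{t: genus2}]
The link $L(a_1,1/0,a_3,1/0)$ is the connected sum of the denominator closures of $R(a_1)$ and $R(a_3)$. By (R2), the theorem holds for connected sums of two lens spaces. For any other $Y$, take the diagram given by Proposition \ref{p: curves}.

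\smallskip
\emph{The link.} As in the work of Birman and Hilden \cite{BH}, the link comes from an involution of $S$. Since $\delta$ and $\delta'$ separate, their crossings alternate in sign along each of them. Let $\iota$ act on each of the two curves as a half-turn that exchanges crossings of equal sign. Then $\iota$ exchanges the two $\delta$-sides of each $P_{ij}$, and also its two $\delta'$-sides, preserving the boundary orientation. So $\iota$ extends over each disk as a half-turn, with one fixed point. It extends over each annulus $S^1 \times [-1,1]$ as $(\theta,r) \mapsto (-\theta,-r)$, with two fixed points.

The quotient $S/\iota$ is a sphere made of four bigons, which contain $2,1,2,1$ branch points in cyclic order. The planes $\operatorname{Re} z = 0$ and $\operatorname{Im} z = 0$ divide the unit sphere in the same way. We may therefore identify $S$ with $S_0$ so that
\[
(T_1,T_1',T_2,T_2') = (X_1,X_2,X_3,X_4).
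\]
After reflecting the sphere in $\bC$ if necessary, the identification preserves orientation. For any such identification, Lemma \ref{l: model} gives $Y \cong \Sigma(L(a_1,a_2,a_3,a_4))$. It remains to choose one for which the slopes have a common sign.

\smallskip
\emph{The signs.} The annulus $P_{11}$ has core $\gamma_1$. It contains the disjoint arcs $\ell = \gamma_6 \cap P_{11}$, which joins its $\delta'$-sides, and $\ell' = \gamma_2 \cap P_{11}$, which joins its $\delta$-sides. By Proposition \ref{p: curves}(2), we may orient $\alpha_1$ and $\beta_1$ so that all their arcs in $P_{11}$ cross it in the same direction as $\ell$ and $\ell'$. Each arc of $\alpha_1 \cap P_{11}$ is then homologous, relative to the $\delta'$-sides, to $\ell + u\gamma_1$ for some integer $u$. Each arc of $\beta_1 \cap P_{11}$ is homologous, relative to the $\delta$-sides, to $\ell' + v\gamma_1$ for some integer $v$. Since $P_{12}$ and $P_{21}$ are disks, summing over the arcs gives
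\[
[\alpha_1] = \sum (\gamma_6 + u\gamma_1), \qquad [\beta_1] = \sum (\gamma_2 + v\gamma_1).
\]
Thus $a_1$ and $a_2$ are finite, and by \eqref{eq: classes}, $-a_1$ is the average of the numbers $u$ and $a_2$ is the average of the numbers $v$.

An arc of $\alpha_1$ and an arc of $\beta_1$ have algebraic intersection number $u-v$. By Lemma \ref{l: signs}, these differences are all nonnegative or all nonpositive. So some integer $k$ satisfies $u \le k \le v$ for all pairs of arcs, or $v \le k \le u$ for all pairs. Composing the identification $S \cong S_0$ with a Dehn twist along $\gamma_1$ shifts every $u$ and $v$ by the same amount $\pm 1$, so we may assume that $k=0$. Then $a_1a_2 \ge 0$.

The same argument applies to $\alpha_2$ and $\beta_2$ in $P_{22}$, with $\gamma_4,\gamma_3,\gamma_5$ in place of $\gamma_1,\gamma_6,\gamma_2$. It shows that $a_3,a_4 \ne 0$, and it arranges that $a_3^{-1}a_4^{-1} \ge 0$ without changing $a_1$ or $a_2$. Finally, $m_{11}m_{12}m_{21}m_{22}<0$ by Lemma \ref{l: signs}, and rescaling a row or column does not change the sign of this product. By \eqref{eq: matrix},
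\[
(a_1+a_2)(a_3^{-1}+a_4^{-1}) > 0.
\]
Hence all four slopes have a common sign, and the link is alternating by (R3).
\end{proof}

\subsection{Four hexagons} \label{ss: hexagons}

\begin{proof}[Proof of Proposition \ref{p: curves}]
Among the strong genus-two diagrams of $Y$, choose one that minimizes $n_{12}n_{21}$. If some $n_{ij}$ vanished, then after renumbering, Lemma \ref{l: sum} would express $Y$ as a connected sum of two lens spaces. So all $n_{ij}>0$, and Lemma \ref{l: signs} applies.

\smallskip
\emph{Step 1: a square.} Cut $S$ along $\alpha$ to obtain a four-holed sphere $F$ with boundary circles $\alpha_1^\pm$ and $\alpha_2^\pm$. Call the arcs of $\beta$ in $F$ \emph{edges}. Orient $\beta_2$ to cross $\alpha_1$ in the same direction as $\beta_1$ does. By Lemma \ref{l: signs}, the two $\beta$ curves then cross $\alpha_2$ in opposite directions. We may thus name the boundary circles so that
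\begin{itemize}
\item every edge of $\beta_1$ runs from $\alpha_1^+ \cup \alpha_2^+$ to $\alpha_1^- \cup \alpha_2^-$, and
\item every edge of $\beta_2$ runs from $\alpha_1^+ \cup \alpha_2^-$ to $\alpha_1^- \cup \alpha_2^+$.
\end{itemize}
In particular, no edge has both ends on one boundary circle. Each $\beta_j$ passes from $\alpha_1$ to $\alpha_2$ and back. So $\beta_1$ has edges $\alpha_1^+ \to \alpha_2^-$ and $\alpha_2^+ \to \alpha_1^-$, and $\beta_2$ has edges $\alpha_1^+ \to \alpha_2^+$ and $\alpha_2^- \to \alpha_1^-$. Four such edges form a square, which cuts $F$ into two disks (Figure \ref{f: pictures}, right). Every other edge lies in one of these disks. It is either parallel to an edge of the square, with the same direction and on the same $\beta_j$, or it is a \emph{diagonal}, joining $\alpha_i^+$ to $\alpha_i^-$ for some $i$.

\smallskip
\emph{Step 2: both diagonals occur.} Suppose that no edge joins $\alpha_2^+$ to $\alpha_2^-$. Then all $n_{22}$ edges of $\beta_2$ that end on $\alpha_2^+$ start on $\alpha_1^+$. They are parallel, so they lie in a band that meets no other edge. Slide $\alpha_1$ over $\alpha_2$ along this band; that is, replace it by the curve $\alpha_1' \subset F$ that closely encircles $\alpha_1^+$, $\alpha_2^+$, and the band. This curve crosses $\beta$ once for each end of an edge on $\alpha_1^+ \cup \alpha_2^+$, except for the $2n_{22}$ ends in the band. Thus
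\[
\abs{\alpha_1' \cap \beta_1} = n_{11}+n_{21}, \qquad \abs{\alpha_1' \cap \beta_2} = n_{12}-n_{22}.
\]
The new diagram has
\[
(n_{11}+n_{21})\,n_{22} + (n_{12}-n_{22})\,n_{21} = n_{11}n_{22}+n_{12}n_{21}
\]
generators, so it is strong. Since $(n_{12}-n_{22})\,n_{21} < n_{12}n_{21}$, this contradicts minimality. Exchanging the indices $1$ and $2$ in both families preserves $n_{12}n_{21}$, so some edge also joins $\alpha_1^+$ to $\alpha_1^-$.

\smallskip
\emph{Step 3: two equators.} Diagonals of the two kinds are disjoint, so they lie in different disks. Together with the square, one diagonal of each kind forms a tetrahedron, and every edge is parallel to one of its six edges. The regions of $S \smallsetminus (\alpha \cup \beta)$ are therefore rectangles between parallel edges, together with four hexagons, one for each face. The three edges of a hexagon are a diagonal, a non-diagonal edge of $\beta_1$, and a non-diagonal edge of $\beta_2$.

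Let $\delta \subset F$ be the equator of the tetrahedron that separates $\alpha_1^\pm$ from $\alpha_2^\pm$. It crosses each non-diagonal edge once and misses the diagonals. It passes once through each hexagon, and between consecutive hexagons it crosses a single family of parallel edges. It cuts $S$ into once-punctured tori $T_i \supset \alpha_i$.

Exchanging $\alpha$ with $\beta$ and reversing $S$ gives a strong diagram of $Y$ with the same value of $n_{12}n_{21}$. The same construction therefore yields a curve $\delta'$ that cuts $S$ into once-punctured tori $T_j' \supset \beta_j$. It crosses exactly those arcs of $\alpha \smallsetminus \beta$ that join $\beta_1$ to $\beta_2$. This proves (1).

Each of $\delta$ and $\delta'$ meets a given region in at most one arc, and we draw these arcs to cross minimally. A rectangle met by $\delta$ has both edges on the same $\beta_j$, so $\delta'$ misses it. In a hexagon, $\delta$ joins an edge of $\beta_1$ to an edge of $\beta_2$, and it separates the $\alpha$-arc between them from the other two $\alpha$-arcs. The curve $\delta'$ runs from that $\alpha$-arc to one of the other two, so it crosses $\delta$ once. Thus there are four crossings, one in each hexagon. Each $\delta$-side crosses one family of parallel edges, all in the same direction, and the corresponding statement holds for the $\delta'$-sides. This proves (2).

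\smallskip
\emph{Step 4: the pieces.} The boundary of $P_{ij}$ consists of two $\delta$-sides and two $\delta'$-sides, and the two kinds alternate along each boundary circle. By (2), an arc of $\beta_j \cap T_i$ enters $P_{ij}$ through one $\delta$-side and leaves through the other. So $P_{ij}$ is connected, and $\chi(P_{ij}) \le 1$. Each of the four once-punctured tori is the union of two pieces along two arcs, so
\[
\chi(P_{i1}) + \chi(P_{i2}) = 1 = \chi(P_{1j}) + \chi(P_{2j})
\]
for all $i$ and $j$. We have no further need of minimality, so we may renumber the $\beta$ curves to get $\chi(P_{12}) = \chi(P_{21}) = 1$ and $\chi(P_{11}) = \chi(P_{22}) = 0$. The first two pieces are disks and the last two are annuli. Each boundary circle of an annulus contains a side of each kind, hence exactly one of each. This proves (3).
\end{proof}

\section{Further questions} \label{sec: questions}

The standard diagram of a lens space $Y$ has exactly $M(Y)$ intersection points, and we do not know whether the factor $3$ in Theorem \ref{t: finite} is needed.

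\begin{question}
Does every rational homology sphere $Y$ have a Heegaard diagram with at most $M(Y)$ intersection points?
\end{question}

Usui \cite{Usui2} also studies strong diagrams of genus three.

\begin{question}
Can a minimization that is symmetric in $\alpha$ and $\beta$ decompose a strong diagram of genus three in the manner of Proposition \ref{p: curves}?
\end{question}

\end{document}
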